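\documentclass[a4paper,12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cx}{\overline{X}}
\newcommand{\PP}{\mathcal{P}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
\large\bfseries Boundaries of systolic groups via centers of layers
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent We give a short proof of the theorem of Osajda and Przytycki that systolic groups admit $EZ$--structures. It uses neither minimal surfaces nor $CAT(0)$ geometry. We retract a systolic complex onto a ball by sending each vertex to the center of its set of nearest points, and show that far from the ball this map coarsely halves distances.
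\end{abstract}

\tableofcontents

\section{Introduction}

Bestvina's $Z$--structures \cite{Be}, and their equivariant version due to Farrell--Lafont \cite{FL}, axiomatize what the boundaries of hyperbolic and $CAT(0)$ groups have in common. The purpose of this article is an elementary proof of the following theorem of Osajda--Przytycki \cite{OP}.

\begin{mainthm}[Theorem \ref{main}]\label{A}
Suppose that $X$ is a systolic complex on which a group $G$ acts simplicially and geometrically. Then $X$ has a compactification $\cx=X\cup\partial X$ such that:
\begin{enumerate}
\item the space $\cx$ is a Euclidean retract,
\item its subset $\partial X$ is a $Z$--set,
\item the translates $(gK)_{g\in G}$ of any compact $K\subset X$ form a null sequence,
\item $G$ acts on $\cx$ by homeomorphisms, extending its action on $X$.
\end{enumerate}
\end{mainthm}

Systolic complexes, studied by Chepoi \cite{C}, Haglund \cite{H} and Januszkiewicz--\'Swi\k{a}tkowski \cite{JS}, are recalled in Section \ref{systolic}. A \emph{Euclidean retract} is a space homeomorphic to a retract of some $\mathbb{R}^n$. Its closed subset $Z$ is a \emph{$Z$--set} if $U\setminus Z\hookrightarrow U$ is a homotopy equivalence for all open $U$. A family of sets is \emph{null} if, given an open cover, all but finitely many of these sets lie in a member of the cover. A pair $(\cx,\partial X)$ as in Theorem \ref{A} is an \emph{$EZ$--structure}. For torsion--free $G$ its existence implies the Novikov conjecture \cite{CP}, \cite{FL}.
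\medskip

The proof in \cite{OP} rests on \emph{Euclidean geodesics}. They are obtained from $CAT(0)$ geodesics in flat minimal surfaces, and their construction and comparison estimates occupy Sections 7--13 of that paper. Fukaya--Oguni \cite{FO} and Engel--Wulff \cite{EW} later developed general methods of building boundaries from combings. For systolic complexes their input is again the estimates of \cite{OP}, and we know of no earlier proof which avoids these.
\medskip

We replace Euclidean geodesics with the following notion. Let $d$ be the distance in the $1$--skeleton. For vertices $o,x$ and an integer $0\leq r\leq d(o,x)$, the \emph{layer} $L_r(o,x)$ consists of the vertices at distance $r$ from $o$ on geodesics from $o$ to $x$. For $r>d(o,x)$ put $L_r(o,x)=\{x\}$. Thus $L_r(o,x)$ is the set of vertices nearest to $x$ in the ball of radius $r$ around $o$. For a layer $L$ let
$$\rho(L)=\lfloor \tfrac12\diam L\rfloor.$$
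A \emph{center} of $L$ is a vertex which lies on a geodesic of length $\diam L$ joining two vertices of $L$, at distance $\rho(L)$ from one of its ends.

In the equilaterally triangulated plane layers are segments. When $x$ is far from the ball and moves along an edge, at most one end of the segment moves, so the midpoint travels at most half as far as $x$. The same happens in any systolic complex, because layers are tree--like and the layers of adjacent distant vertices are nested. We prove the following two statements.

\begin{mainthm}[Section \ref{directed}]\label{B}
Let $z$ be a center of $L_r(o,x)$, and let $y$ be a vertex of a simplex of the directed geodesic from $z$ to $x$ (Definition \ref{dirgeo}). Then every center of $L_r(o,y)$ is within distance $3$ of $z$.
\end{mainthm}

\begin{mainthm}[Section \ref{contracting}]\label{C}
Let $c,c'$ be centers of $L_r(o,x)$ and $L_r(o',x')$.
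\begin{enumerate}
\item[(i)] We have $d(c,c')\leq 8d(o,o')+4d(x,x')+3$.
\item[(ii)] If $o=o'$ and $d(o,x),d(o,x')\geq 5r$, then $d(c,c')\leq\frac12 d(x,x')+3$.
\end{enumerate}
\end{mainthm}

These estimates are much weaker than those of \cite{OP}, but they can be iterated. We compose the retractions onto the balls of radii $\ldots,6^2,6,1$ given by centers. Theorem \ref{C} keeps additive errors from accumulating, and a little averaging makes them die out. The compactification is then the closure of $X$ in a product of finite complexes. Theorem \ref{B} provides a homotopy pushing it back into $X$.
\medskip

After the preliminary Section \ref{systolic} the article has two independent parts. Sections \ref{definition}--\ref{result} deduce Theorem \ref{A} from Theorems \ref{B} and \ref{C}. Sections \ref{layers}--\ref{contracting} prove those two theorems. In Section \ref{final} we note that the proof covers weakly systolic complexes. No result of \cite{OP} is assumed.

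\section{Systolic complexes}\label{systolic}

A flag simplicial complex $X$ is \emph{systolic} if it is connected and simply connected, and in its links every cycle of length $4$ or $5$ has a diagonal. An action on $X$ is \emph{geometric} if it is proper and cocompact. As in \cite{OP}, this includes local finiteness of $X$, so the degrees of vertices are bounded.

We write $V$ for the vertex set of $X$ and identify simplices with their vertex sets. By $B_n(x),S_n(x)\subset V$ we denote balls and spheres. Paths and geodesics are taken in the $1$--skeleton. A subset of $V$ is \emph{convex} if it contains all geodesics between its elements. Inclusions need not be strict, and two sets are \emph{nested} if one contains the other.

We use only the following basic facts. They are Corollary 7.5, Lemma 7.7, and Lemma 7.2 with Theorem 4.1(1) of \cite{JS}; the notion of convexity used there agrees with ours by \cite[Proposition 4.9]{HS}.

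\begin{proposition}\label{facts}
Let $X$ be a systolic complex.
\begin{enumerate}
\item[(i)] The balls $B_n(x)$ are convex.
\item[(ii)] If $\sigma\subset S_n(x)$ is a simplex and $n\geq1$, then the vertices of $S_{n-1}(x)$ adjacent to all vertices of $\sigma$ form a nonempty simplex $\pi_x(\sigma)$.
\item[(iii)] Every nonempty convex set spans a contractible subcomplex.
\end{enumerate}
\end{proposition}

By (i) with $n=1$, every $4$--cycle has a diagonal. Note that the projection $\pi_x$ reverses inclusions. We put $\pi_x(x)=x$.

\begin{definition}\label{dirgeo}
The \emph{directed geodesic} from $z$ to $x$ is the sequence of simplices $\pi_x^h(z)$, $h\geq0$. We fix vertices $\gamma(z,x,h)\in\pi_x^h(z)$. As $h$ grows they run along a geodesic from $z$ to $x$, and then stay at $x$.
\end{definition}

The following fellow traveler property goes back to \cite[Section 11]{JS}. For completeness we prove it in Section \ref{directed}.

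\begin{lemma}\label{fellow}
$d\big(\gamma(z,x,h),\gamma(z',x',h)\big)\leq 2d(z,z')+2d(x,x')$.
\end{lemma}

\section{Definition of the boundary}\label{definition}

In Sections \ref{definition}--\ref{result} we assume Theorems \ref{B} and \ref{C}, and $G$ acts geometrically on $X$. Fix a vertex $O$. Put $|v|=d(O,v)$ and $r_k=6^k$ for $k\geq 0$. Let $X_k$ be the finite subcomplex spanned by $B_{r_k}(O)$, and let $\Sigma_k=S_{r_k}(O)$.

Let $\PP$ be the set of finitely supported probability measures on $V$, with the $\ell^1$ norm $\|\cdot\|$. We view it as the simplicial complex whose faces are all the finite subsets of $V$. Thus $V\subset X\subset\PP$, and $G$ acts on $\PP$. For $\mu,\nu\in\PP$ let
$$D(\mu,\nu)=\max\{d(u,v)\colon u\in\supp\mu,\ v\in\supp\nu\}.$$
This function satisfies the triangle inequality, and $D(\mu,\mu)=\diam\supp\mu$.

\begin{definition}
For $v\in V$ choose a center $c_k(v)$ of $L_{r_k}(O,v)$ and put
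$$T_k(v)=\begin{cases}\{v\}&\text{if }|v|\leq r_k,\\ \Sigma_k\cap B_6(c_k(v))&\text{if }|v|>r_k.\end{cases}$$
Let $Q_k\colon\PP\to\PP$ be the affine map sending each vertex $v$ to the uniform measure on $T_k(v)$. For $k\leq m$ put $Q_{k,m}=Q_kQ_{k+1}\cdots Q_{m-1}$. For fixed $\mu$ and large $m$ the measure $Q_{k,m}\mu$ does not depend on $m$, and we call it $F_k\mu$.
\end{definition}

Layers are intersections of balls, so they are convex and contain their centers. Hence always $c_k(v)\in T_k(v)\subset B_6(c_k(v))$. The maps $Q_k$ and $F_k$ do not increase $\ell^1$ distances, and $F_k=Q_{k,m}F_m$.

A \emph{trajectory} is a sequence of vertices $u_m,u_{m-1},\ldots$ with $u_k\in T_k(u_{k+1})$. It satisfies $|u_k|=\min\{|u_m|,r_k\}$ for $k<m$. The support of $Q_{k,m}\mu$ consists of the terms $u_k$ of the trajectories with $u_m\in\supp\mu$.

\begin{lemma}\label{bounded}
Let $g\in G$ and $a\geq|gO|$. If $D(g\mu,\nu)\leq a$, then for all $k\leq m$
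$$D(gQ_{k,m}\mu,Q_{k,m}\nu)\leq 56a+90.$$
In particular, $D(gF_k\mu,F_k\nu)\leq 56a+90$.
\end{lemma}

\begin{proof}
Take trajectories $(u_k),(v_k)$ with $u_m\in\supp\mu$ and $v_m\in\supp\nu$. Put $e_k=d(gu_k,v_k)$, so that $e_m\leq a$. For any vertex $u$, the vertex $gc_k(u)$ is a center of $L_{r_k}(gO,gu)$, so by Theorem \ref{C}(i) it is within $8a+3$ of $c_k(gu)$. Hence, with $b=8a+18$, Theorem \ref{C} gives
\begin{align}
e_k&\leq 4e_{k+1}+b&&\text{always,}\label{e1}\\
e_k&\leq \tfrac12e_{k+1}+b&&\text{if }|gu_{k+1}|,|v_{k+1}|\geq5r_k.\label{e2}
\end{align}
Let $s$ be the smaller of $|u_m|,|v_m|$; the larger is at most $s+2a$. Go through the indices $k<m$ with $r_k>4a$ in decreasing order.

As long as $r_k\geq2s$, we have $r_k\geq s+2a$, so neither trajectory moves and $e_k\leq a$. Next come at most two indices with $s/6<r_k<2s$. For them \eqref{e1} gives $e_k\leq16a+5b=56a+90$. For the remaining indices $s\geq r_{k+1}$, so $|gu_{k+1}|,|v_{k+1}|\geq 6r_k-a\geq5r_k$, and the bound $16a+5b$ persists by \eqref{e2}.

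Finally, if $k<m$ and $r_k\leq4a$, then $e_k\leq2r_k+a\leq9a$.
\end{proof}

Equip the space of sequences $\xi=(\xi_k)_{k\geq0}$ in $\PP$ with the metric
$$\delta(\xi,\eta)=\sum_{k\geq0}2^{-k}\|\xi_k-\eta_k\|.$$

\begin{lemma}
The map $F\colon x\mapsto(F_kx)_{k\geq0}$ is a topological embedding of $X$.
\end{lemma}

\begin{proof}
If $x\in X_k$, then $F_kx=x$. If $x\in X\setminus X_k$, then all $v\in\supp x$ have $|v|\geq r_k$, so $F_kx$ is supported on $\Sigma_k$. The map $F$ is continuous. Conversely, suppose that $F(x_n)\to F(x)$, where $x\in X_k$. For large $n$ the measure $F_{k+1}x_n$ is close to $x$, hence not supported on $\Sigma_{k+1}$. Thus $x_n\in X_{k+1}$ and $x_n=F_{k+1}x_n\to x$.
\end{proof}

\begin{definition}
We identify $X$ with $F(X)$, denote its closure by $\cx$, and put $\partial X=\cx\setminus X$. By $U_k$ we denote the open set $\cx\setminus X_k$.
\end{definition}

Passing to limits, we see that every $\xi\in\cx$ satisfies
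\begin{equation}\label{coordinates}
\xi_k=Q_{k,m}\xi_m,\qquad D(\xi_k,\xi_k)\leq146,\qquad \supp\xi_k\subset\Sigma_k\ \text{ if }\xi\in U_k.
\end{equation}
The middle assertion is Lemma \ref{bounded} with $g=1$ and $a=1$.

\section{Topology of $\cx$}\label{topology}

\begin{proposition}\label{compact}
The space $\cx$ is compact and finite--dimensional, and $X$ is open and dense in it.
\end{proposition}

\begin{proof}
Let $P_k\subset\PP$ be the finite complex whose faces are the subsets of $B_{r_k}(O)$ of diameter at most $146$. Then $\cx$ is closed in $\prod_kP_k$, hence compact. Being locally compact and dense, $X$ is open in $\cx$.

Since degrees in $X$ are bounded, there is $n$ with $\dim P_m\leq n$ for all $m$. By \eqref{coordinates}, the fibers of the projection $\cx\to P_m$ have diameter at most $2^{1-m}$. Pulling back fine open covers of the $P_m$, we get arbitrarily fine open covers of $\cx$ of multiplicity at most $n+1$.
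\end{proof}

The next lemma is the reason for averaging. Its proof is Doeblin's argument for Markov chains. Mineyev \cite{M} used repeated averaging to a similar effect in hyperbolic groups.

\begin{lemma}\label{merge}
For each integer $a\geq30$ there is $0<\lambda<1$ with the following property. If $\mu,\nu\in\PP$ are supported on $\Sigma_m$ and $D(\mu,\nu)\leq a$, then for $k\leq m$
$$\|Q_{k,m}\mu-Q_{k,m}\nu\|\leq2\lambda^{\lfloor(m-k)/a\rfloor}.$$
\end{lemma}

\begin{proof}
For $u,v\in\Sigma_{i+1}$, Theorem \ref{C}(ii) has three consequences:
\begin{itemize}
\item if $d(u,v)\leq a$, then $D(Q_iu,Q_iv)\leq \frac a2+15\leq a$;
\item if $d(u,v)>6$, then $d(c_i(u),c_i(v))<d(u,v)$;
\item if $d(u,v)\leq6$, then $c_i(u)\in T_i(u)\cap T_i(v)$.
\end{itemize}
Let $m\geq a$, $u\in\supp\mu$ and $v\in\supp\nu$. By the last two items, some trajectories starting at $u$ and $v$ coincide after $a$ steps. Let $N\geq2$ bound the cardinalities of balls of radius $6$. Then $Q_{m-a,m}u$ and $Q_{m-a,m}v$ both give mass at least $N^{-a}$ to a common vertex. So their distance is at most $2\lambda$, where $\lambda=1-N^{-a}$.

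Now $\mu-\nu$ is a combination of such differences $u-v$, with nonnegative coefficients adding up to $\frac12\|\mu-\nu\|$. Therefore
$$\|Q_{m-a,m}\mu-Q_{m-a,m}\nu\|\leq\lambda\|\mu-\nu\|.$$
By the first item, this estimate can be iterated.
\end{proof}

\begin{corollary}\label{close}
For all $a,\varepsilon>0$ there is $j$ with the following property. If $\xi,\eta\in U_j$ and $D(\xi_m,\eta_m)\leq a$ for some $m\geq j$, then $\delta(\xi,\eta)<\varepsilon$.
\end{corollary}

\begin{proof}
By \eqref{coordinates} and Lemma \ref{bounded}, the measures $\xi_j,\eta_j$ are supported on $\Sigma_j$ and $D(\xi_j,\eta_j)\leq a'=\lceil56a+90\rceil$. Lemma \ref{merge} gives
$$\delta(\xi,\eta)\leq\sum_{k\leq j}2^{1-k}\lambda^{\lfloor(j-k)/a'\rfloor}+2^{1-j},$$
which tends to $0$ as $j\to\infty$.
\end{proof}

\section{The main result}\label{result}

Like \cite{OP}, we recognize $Z$--sets by the criterion of Bestvina--Mess.

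\begin{proposition}[{\cite[Proposition 2.1]{BM}, \cite[Lemma 1.3]{Be}}]\label{criterion}
Let $Y$ be a finite--dimensional compact metric space, and let $Z\subset Y$ be closed and nowhere dense, with $Y\setminus Z$ contractible and locally contractible. Suppose that each open neighborhood $U$ of each $z\in Z$ contains an open neighborhood $U'$ of $z$ for which $U'\setminus Z\hookrightarrow U\setminus Z$ is null--homotopic. Then $Y$ is a Euclidean retract and $Z$ is a $Z$--set.
\end{proposition}

Its hypothesis will come from the following homotopy.

\begin{lemma}\label{homotopy}
There is a continuous map $H\colon\cx\times[0,\infty)\to X$ such that $H(\cdot,t)$ converges uniformly to the identity of $\cx$ as $t\to\infty$.
\end{lemma}

\begin{proof}
\textbf{Step 1: construction.} Extend the identity of $X$ to a map $\beta\colon\PP\to X$ which sends each face continuously into the span of its convex hull. This is done by induction on dimension, using Proposition \ref{facts}(iii). Since balls are convex, the hull of a face $\sigma$ lies in $B_{\diam\sigma}(v)$ for each $v\in\sigma$. So $D(\beta\mu,\mu)\leq D(\mu,\mu)$.

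Define affine maps $Q_k^h\colon\PP\to\PP$ by $Q_k^0=Q_k$ and
$$Q_k^hv=\gamma(c_k(v),v,h)\qquad\text{for }v\in V,\ h=1,2,\ldots,$$
and interpolate linearly for non--integer $h$. For $h=r_{k+1}$ the map $Q_k^h$ fixes every vertex of $B_{r_{k+1}}(O)$. Put
$$H(\xi,k+s)=\beta\big(Q_k^{sr_{k+1}}\xi_{k+1}\big),\qquad 0\leq s\leq1.$$
This equals $\beta\xi_k$ for $s=0$ and $\beta\xi_{k+1}$ for $s=1$. For fixed $k$ all the measures involved lie in the face $B_{r_{k+1}}(O)$ of $\PP$. Thus $H$ is well defined and continuous.
\medskip

\textbf{Step 2: there is a constant $a$ such that $D(F_kH(\xi,t),\xi_k)\leq a$ for all $\xi$, $k$ and $t\in[k,k+1]$.} Write $\mu\approx\nu$ if $D(\mu,\nu)$ is bounded by a universal constant. Let $t=k+s$ and $y=H(\xi,t)$. Pick $v\in\supp\xi_{k+1}$ and put
$$w=\gamma(c_k(v),v,\lfloor sr_{k+1}\rfloor).$$
Each $v'\in\supp\xi_{k+1}$ satisfies $v'\approx v$ by \eqref{coordinates}, and so $c_k(v')\approx c_k(v)$ by Theorem \ref{C}(i). Lemma \ref{fellow} now gives $Q_k^{sr_{k+1}}\xi_{k+1}\approx w$, whence $y\approx w$. Therefore
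$$F_ky\approx F_kw=Q_kw\approx c_k(w)\approx c_k(v)\approx\xi_k.$$
Here we used, in order: Lemma \ref{bounded}, the inequality $|w|\leq r_{k+1}$, the definition of $Q_k$, Theorem \ref{B}, and $c_k(v)\in\supp\xi_k$.
\medskip

\textbf{Step 3: convergence.} Given $\varepsilon>0$, take $j$ from Corollary \ref{close} for $a$ and $\varepsilon$, and choose $i$ with $r_i>r_j+a$. Let $t\in[k,k+1]$ with $k\geq i$, and let $y=H(\xi,t)$. If $\xi\in X_i$, then $y=\xi$. Otherwise $\xi_i=Q_{i,k}\xi_k$ is supported on $\Sigma_i$, so $|v|\geq r_i$ for all $v\in\supp\xi_k$. By Step 2, $F_ky$ is supported outside $B_{r_j}(O)$, hence $y\notin X_j$. Thus $y,\xi\in U_j$, and Corollary \ref{close} gives $\delta(y,\xi)<\varepsilon$.
\end{proof}

\begin{theorem}[Theorem \ref{A}]\label{main}
The compactification $\cx=X\cup\partial X$ has properties 1--4 of Theorem \ref{A}.
\end{theorem}

\begin{proof}
\textsl{(1 and 2.)} The complex $X$ is contractible and locally contractible. In view of Proposition \ref{compact}, only the last hypothesis of Proposition \ref{criterion} needs checking. Extend $H$ continuously by $H(\xi,\infty)=\xi$. Let an open set $U$ contain the $2\varepsilon$--ball around $\zeta\in\partial X$. Choose $t$ so that for $t'\geq t$ the map $H(\cdot,t')$ moves points by less than $\varepsilon$. Let $W\subset U\cap X$ be a contractible open neighborhood of $H(\zeta,t)$, and put
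$$U'=\{\xi\in\cx\colon\delta(\xi,\zeta)<\varepsilon,\ H(\xi,t)\in W\}.$$
The restriction of $H$ to $(U'\cap X)\times[t,\infty]$ is a homotopy in $U\cap X$ between a map into $W$ and the inclusion. So the inclusion is null--homotopic.
\medskip

\textsl{(3.)} There is $a$ such that $D(x,y)\leq a$ for all $g\in G$ and $x,y\in gK$. Recall that $F_mx=x$ and $F_my=y$ for large $m$. Given $\varepsilon$, take $j$ from Corollary \ref{close}. By properness, all but finitely many $g$ satisfy $gK\subset U_j$, and then $gK$ has $\delta$--diameter at most $\varepsilon$. It suffices to take $\varepsilon$ smaller than a Lebesgue number of the given cover.
\medskip

\textsl{(4.)} Fix $g\in G$, and let $x_n\in X$ converge to $\xi\in\cx$. We claim that $(gx_n)$ converges. This is clear if $\xi\in X$. Otherwise $(x_n)$, and hence $(gx_n)$, leaves every compact subset of $X$. By Lemma \ref{bounded} there is $A$, depending only on $g$, with
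$$D(gF_kx_n,F_kgx_n)\leq A\qquad\text{for all }k,n.$$
Given $\varepsilon$, take $j$ from Corollary \ref{close} for $a=2A$, and pick $v\in\supp\xi_j$. For large $n$ we have $gx_n\in U_j$ and $v\in\supp F_jx_n$, so that $\supp F_jgx_n\subset B_A(gv)$. Thus $\delta(gx_n,gx_l)<\varepsilon$ for large $n,l$, which proves the claim.

By the claim, $g$ extends to a continuous map $\cx\to\cx$. Since $X$ is dense, the extensions are unique and so compose according to the group law. In particular they are homeomorphisms.
\end{proof}

\section{Layers}\label{layers}

We turn to the proofs of Theorems \ref{B} and \ref{C}. From now on only parts (i) and (ii) of Proposition \ref{facts} are used. We index a geodesic from $o$ to $x$ by all $i\geq0$, letting it stay at $x$ after arrival. Then $L_r(o,x)$ is the set of $r$--th terms of such geodesics. For $r\leq n=d(o,x)$ it equals the convex set $B_r(o)\cap B_{n-r}(x)$.

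\begin{lemma}\label{basic}
\begin{enumerate}
\item[(i)] If $r\leq d(o,x)$, then $\diam L_r(o,x)\leq d(o,x)-r$.
\item[(ii)] The Hausdorff distance between $L_r(o,x)$ and $L_r(o',x')$ is at most $2d(o,o')+d(x,x')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $n=d(o,x)$.

(i) For geodesics $(p_i),(q_i)$ from $o$ to $x$ and $i<n$ we have $d(p_i,q_i)\leq d(p_{i+1},q_{i+1})+1$. Indeed, otherwise $p_{i+1}$ lies on a geodesic from $p_i$ to $q_i$, against the convexity of $B_i(o)$. Since $p_n=q_n$, we get $d(p_r,q_r)\leq n-r$.

(ii) First let $o'=o$, let $x'$ be adjacent to $x$, and put $m=d(o,x')$. Given a geodesic $(x_i)$ from $o$ to $x$, we build a geodesic $(x_i')$ from $o$ to $x'$ with $d(x_i,x'_i)\leq1$ for all $i$. For $i\geq m$ put $x'_i=x'$. Here either $x_i=x$, or both $x_i$ and $x'$ lie in the simplex $\pi_o(x)$. Suppose that $x_i'$ is chosen, where $0<i\leq m$. If $i=n+1$, put $x'_{i-1}=x$. Otherwise take $x'_{i-1}\in\pi_o(\{x_i,x'_i\})$; then $x_{i-1}$ and $x'_{i-1}$ lie in the simplex $\pi_o(x_i)$.

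So moving $x$ along an edge moves the layer by at most $1$. Moreover, $L_r(o,x)=L_s(x,o)$ for $s=\max\{n-r,0\}$. Moving $o$ along an edge changes $s$ by at most $1$, and hence moves the layer by at most $2$.
\end{proof}

Next we show that layers are tree--like. It is known that they are chordal and contain no induced $3$--fan \cite[Lemma 8.4, Corollary 8.6]{OP}, and that in such graphs induced paths are geodesics \cite{Ho}. We prove directly what we need. The $4$--cycle argument below comes from \cite[Section 8]{OP}, in the form given by Blufstein--Chepoi--Gui--Osajda \cite[Section 3.1]{BCGO}. The inequality behind Lemma \ref{basic}(i) also appears in \cite[Section 8]{OP}.

\begin{lemma}\label{tree}
Let $p,q$ be vertices of a layer $L$.
\begin{enumerate}
\item[(i)] If $u,v\in L\cap S_k(p)$ are adjacent, then $\pi_p(u)=\pi_p(v)$.
\item[(ii)] The vertex set of any path in $L$ from $p$ to $q$ contains a geodesic from $p$ to $q$.
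\item[(iii)] Each $L_k(p,q)$ is a simplex.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume that $L=L_r(o,x)$ with $0<r<d(o,x)$, since other layers are single vertices.

(i) Suppose that $a\in\pi_p(u)\setminus\pi_p(v)$; then $k\geq2$. Choose $t\in\pi_p(\{u,v\})$. The vertices $a,t\in\pi_p(u)$ are adjacent, so we can choose $s\in\pi_p(\{a,t\})$. By convexity, the triangles $\{s,a,t\}$ and $\{t,u,v\}$ lie in $L$. Note that $d(s,u)=d(a,v)=2$.

Take $y\in\pi_o(\{s,a,t\})$ and $y'\in\pi_o(\{t,u,v\})$. The neighbors of $y$ in $L$ lie in the simplex $\pi_x(y)$ and include $s$, so $y$ is not adjacent to $u$. Likewise $y'$ is not adjacent to $a$. In particular $y\neq y'$, and these two vertices of $\pi_o(t)$ are adjacent. Thus $y,a,u,y'$ is a $4$--cycle without a diagonal, a contradiction.

(ii) Let $p=v_0,\ldots,v_m=q$ be a shortest path within the given vertex set. If it is not a geodesic, take the first $i$ with $d(p,v_{i+1})\leq i$. Then $i\geq1$ and $v_{i-1}\in\pi_p(v_i)$. If $d(p,v_{i+1})=i-1$, then $v_{i+1}$ also lies in the simplex $\pi_p(v_i)$. If $d(p,v_{i+1})=i$, then $v_{i-1}\in\pi_p(v_{i+1})$ by (i). In both cases $v_i$ can be skipped, a contradiction.

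(iii) Let $0<k<d(p,q)$. The set $L_k(p,q)\subset L$ is convex, hence connected. By (i), all its vertices have the same projection $\pi_p$. If $s$ belongs to this projection, then $L_k(p,q)\subset\pi_q(s)$.
\end{proof}

All our estimates on centers follow from the next lemma.

\begin{lemma}\label{bottleneck}
Let $p,q$ lie in a layer $L$, and let $z$ lie on a geodesic from $p$ to $q$, with $d(p,z),d(q,z)\geq j$. Suppose that $p$ and $q$ are joined to a vertex $w\in V$ by two paths of length at most $\ell$, whose vertices together contain a geodesic from $p$ to $q$. Then
$$d(z,w)\leq\ell-j+1.$$
In particular, for $w\in L$ this holds with $\ell=\max\{d(p,w),d(q,w)\}$.
\end{lemma}

\begin{proof}
One of the two paths meets $L_{d(p,z)}(p,q)$, say at $z'$. Then $d(z,z')\leq1$ by Lemma \ref{tree}(iii). As $z'$ is at distance at least $j$ from both $p$ and $q$, we have $d(z',w)\leq\ell-j$. If $w\in L$, geodesics from $p$ and $q$ to $w$ lie in $L$, so they satisfy the hypothesis by Lemma \ref{tree}(ii).
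\end{proof}

Taking for $p,q$ the ends of a geodesic which defines a center, we obtain the following.

\begin{corollary}\label{center}
If $c$ is a center of a layer $L$ and $w\in L$, then
$$d(c,w)\leq\max_{p\in L}d(p,w)-\rho(L)+1\leq\rho(L)+2.$$
\end{corollary}

\section{Directed geodesics}\label{directed}

In this section we prove Theorem \ref{B}, and then supply the proof of Lemma \ref{fellow}.

\begin{lemma}\label{zigzag}
Let $h\leq n$, and let $\sigma_0,\ldots,\sigma_h$ be simplices in $S_n(x)$ with alternating inclusions $\{p\}=\sigma_0\subset\sigma_1\supset\sigma_2\subset\cdots$. Then $\pi_x^h(\sigma_h)\subset B_h(p)$.
\end{lemma}

\begin{proof}
For $h\leq1$ this is clear. Otherwise pick $p'\in\pi_x(\sigma_1)$, which is a neighbor of $p$. Apply induction to the shorter sequence $\{p'\}\subset\pi_x(\sigma_2)\supset\pi_x(\sigma_3)\subset\cdots$ in $S_{n-1}(x)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
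If $r\geq d(o,x)$, then $z=y=x$ and we are done. Otherwise let $y\in\pi_x^h(z)$ with $h\leq n=d(z,x)$, and put $L=L_r(o,x)$, $L'=L_r(o,y)$. The vertex $y$ lies on a geodesic from $o$ to $x$, and $d(o,y)=r+h$. So $L'\subset L$, and $\diam L'\leq h$ by Lemma \ref{basic}(i). Hence
$$\rho(L')\leq j:=\min\{\lfloor h/2\rfloor,\rho(L)\}.$$

Being a center, $z$ is the midpoint of a geodesic of length $2j$ in $L\subset S_n(x)$. Call its ends $p,q$. List the consecutive vertices and edges of this geodesic from $p$ to $z$, and then repeat $\{z\}$ another $h-2j$ times. Lemma \ref{zigzag} applied to this sequence gives $d(p,y)\leq h$, that is, $p\in L'$. Likewise $q\in L'$.

By Corollary \ref{center}, any center $z'$ of $L'$ is within $j+2$ of both $p$ and $q$. Lemma \ref{bottleneck} yields $d(z,z')\leq(j+2)-j+1=3$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{fellow}]
It suffices to move one endpoint along one edge and get the bound $2$.

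First let $x=x'$ and let $z,z'$ be adjacent. Recall that $\pi_x$ takes nested simplices to nested simplices. If $d(z,x)=d(z',x)$, then each of $\pi_x^h(z)$, $\pi_x^h(z')$ is nested with $\pi_x^h(\{z,z'\})$. Otherwise, say, $z'\in\pi_x(z)$, and then $\pi_x^h(z')$ is nested with $\pi_x^{h+1}(z)$. In both cases the bound follows.

Now let $z=z'$ and let $x,x'$ be adjacent. We prove the bound $1$ when $d(z,x)=n$ and $d(z,x')=n+1$. The equidistant case then follows by passing through a vertex of $\pi_z(\{x,x'\})$. For $h>n$ the two vertices to be compared are $x$ and $x'$. For $h\leq n$ put $\sigma_h=\pi_x^h(z)$ and $\tau_h=\pi_{x'}^h(z)$. Both lie in $L_h(z,x')$, which is contained in $B_{n-h+1}(x)$ by Lemma \ref{basic}(ii). Moreover, for $h<n$,
$$\sigma_{h+1}=\pi_{x'}(\sigma_h)\cap B_{n-h-1}(x).$$
We claim that $\sigma_h\cup\tau_h$ is a simplex, and that either $\sigma_h=\tau_h$ or $\tau_h$ meets $S_{n-h+1}(x)$. This is true for $h=0$; assume it for some $h<n$. If $\sigma_h=\tau_h$, the claim for $h+1$ follows from the displayed formula. Otherwise take $t\in\tau_h\cap S_{n-h+1}(x)$. Both $\sigma_h$ and $\tau_{h+1}$ consist of neighbors of $t$ in $B_{n-h}(x)$, so they lie in the simplex $\pi_x(t)$. Hence $\tau_{h+1}\subset S_{n-h}(x)$, and $\tau_{h+1}$ lies together with $\sigma_{h+1}$ in the simplex $\pi_{x'}(\sigma_h)$.
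\end{proof}

\section{Contracting}\label{contracting}

The factor $\frac12$ in Theorem \ref{C} comes from the following consequence of the convexity of balls.

\begin{lemma}\label{nested}
If $x,y$ are adjacent and $d(o,x),d(o,y)\geq3r$, then $L_r(o,x)$ and $L_r(o,y)$ are nested.
\end{lemma}

\begin{proof}
If, say, $d(o,y)=d(o,x)+1$, then $L_r(o,x)\subset L_r(o,y)$. So let $d(o,x)=d(o,y)=r+m$, where $m\geq2r$, and suppose that there is $q\in L_r(o,y)\setminus L_r(o,x)$. Then $d(q,x)=m+1$, so $y$ lies on a geodesic from $q$ to $x$. For any $p\in L_r(o,x)$, the ball $B_m(p)$ contains $x$, and it contains $q$ because $d(p,q)\leq2r$. By convexity it contains $y$. Thus $p\in L_r(o,y)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Put $L=L_r(o,x)$, $L'=L_r(o',x')$, $\rho=\rho(L)$ and $\rho'=\rho(L')$.

(i) Let $h$ be the Hausdorff distance between $L$ and $L'$, so that $\rho'\leq\rho+h$. Choose $w\in L$ within $h$ of $c'$. By Corollary \ref{center} for $L'$, every vertex of $L$ is within $2h+\rho'+2\leq\rho+3h+2$ of $w$. By Corollary \ref{center} for $L$, we get $d(c,w)\leq3h+3$. Thus $d(c,c')\leq4h+3$, and we conclude by Lemma \ref{basic}(ii).
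\medskip

(ii) Let $x=x_0,\ldots,x_n=x'$ be a geodesic. If it meets $B_{3r}(o)$, then $n\geq4r$ and $d(c,c')\leq2r\leq n/2$. Otherwise, by Lemma \ref{nested}, any two consecutive layers $L^i=L_r(o,x_i)$ are nested. Let $a$ and $b$ be the numbers of steps at which the layer strictly grows and strictly shrinks, respectively. Then $a+b\leq n$.

Let $p_0,q_0\in L^0=L$ be the ends of a geodesic which defines the center $c$. Define $p_i\in L^i$ inductively. If $p_i\in L^{i+1}$, put $p_{i+1}=p_i$. Otherwise let $p_{i+1}\in L^{i+1}$ be a neighbor of $p_i$, which exists by Lemma \ref{basic}(ii). The second case occurs at most $b$ times. Define $q_i$ in the same way, and join $p_n$ and $q_n$ to $c'$ by geodesics in $L^n=L'$. By Corollary \ref{center}, we have built paths from $p_0$ and $q_0$ to $c'$ of length at most $b+\rho'+2$. Let $W$ be the set of their vertices.

We claim that for each $i$ the set $W$ contains a geodesic from $p_i$ to $q_i$. For $i=n$ this is Lemma \ref{tree}(ii). Suppose that $W$ contains a geodesic from $p_{i+1}$ to $q_{i+1}$. By convexity it lies in $L^{i+1}$. Adding $p_i$ and $q_i$ at its ends gives a path in $L^i\cup L^{i+1}$. This union is a layer, since $L^i$ and $L^{i+1}$ are nested. So Lemma \ref{tree}(ii) applies again, and the claim follows by downward induction.

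By the claim for $i=0$ and Lemma \ref{bottleneck},
$$d(c,c')\leq b+\rho'-\rho+3.$$
Traversing the geodesic from $x'$ to $x$, we get in the same way
$$d(c,c')\leq a+\rho-\rho'+3.$$
Adding the two inequalities gives $2d(c,c')\leq n+6$.
\end{proof}

\section{Final remarks}\label{final}

Systolicity was used only through Proposition \ref{facts}. Connected flag complexes satisfying its part (ii) are the \emph{weakly systolic} complexes of Osajda \cite{O}. Their balls are convex by \cite[Theorem A]{CO}. Their convex subcomplexes inherit (ii), and so are contractible by \cite[Proposition 3.7]{O}. Hence Theorem \ref{A} holds, with the same proof, for geometric actions on weakly systolic complexes.
\medskip

We do not claim that our compactification coincides with that of \cite{OP}. Nor does our argument reprove the coarse $CAT(0)$ inequality for Euclidean geodesics. That inequality has further applications, for instance in \cite{FO}, but Theorem \ref{A} does not require it.

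\end{document}
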